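# Two-sided a posteriori error bounds for the Newmark finite element method in the maximum-in-time energy norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorynina, Lozinski and Picasso proved an a posteriori upper bound for the Newmark finite element discretization of the wave equation and left efficiency open. We construct an estimator for the same scheme that bounds the maximum-in-time energy error from above and below, up to data terms. The constants are absolute, and the mesh, polynomial degree, time steps and discrete initial data are arbitrary. If the mean time step is at least six times the approximation constant of the finite element space, the equivalence holds for all finite-energy initial data, and it has no remainder when the source is independent of time. For linear elements on quasi-uniform meshes of convex domains, the same holds for small time steps. An example shows that the intermediate range must be excluded.

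## 1. Previous results and what is new

Gorynina, Lozinski and Picasso [1] treat the Newmark scheme with parameters $1/4,1/2$ and linear elements. They bound the energy error from above and give no lower bound. They show that their time estimator is $O(\tau^2)$ for smooth solutions, quasi-uniform meshes, constant steps and Ritz-projected initial data. They also observe that nodal interpolation of the data can ruin it. A cheaper variant is given in [2].

The best lower bounds I know of are the following.

- Bernardi and Süli [3] prove upper and lower bounds for the implicit Euler scheme, but in different norms.
- Chaumont-Frelet [4] proves reliability and efficiency without time discretization, for solutions smooth in time, in an exponentially damped $L^2$-in-time energy norm. An extension to dynamic meshes, still semidiscrete, is announced in [6].
- Chaumont-Frelet and Ern [5] treat the leapfrog scheme in the damped norm, with constant steps, a CFL condition and zero initial data. Their equivalence holds up to higher-order terms, after the time estimator has been added to the error measure.

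The works [7, 8] give upper bounds under mesh change.

We prove a two-sided bound for the fully discrete error itself, in the $L^\infty$-in-time energy norm of [1]. Nothing is added to the error measure, and no saturation assumption is made. The main new tool is an identity comparing temporal and spatial dispersion on arbitrary meshes (Proposition 5).

We use several known ideas: the inverse-operator formulation [11], elliptic reconstruction [9], the quadratic Crank–Nicolson reconstruction [10], and time derivatives of the source as data oscillation [4]. Comparing two time integrators is also classical.

## 2. Setting and main theorem

Let $\Omega\subset\mathbb R^d$ be a bounded domain, $A=-\Delta$ the Dirichlet Laplacian, and $\|\cdot\|_0$ the $L^2(\Omega)$ norm. The energy space is $\mathbb X=H_0^1\times L^2$, with $\|(u,v)\|^2=\|\nabla u\|_0^2+\|v\|_0^2$ and inner product $\langle\cdot,\cdot\rangle$. Let $u''+Au=f$ on $[0,T]$, and put $U=(u,u')$ and $F=(0,f)$. We assume $U(0)\in\mathbb X$ and $f\in W^{3,1}(0,T;L^2)$.

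Let $V_h\subset H_0^1$ be any finite-dimensional subspace, with Ritz projection $\Pi$, $L^2$ projection $P$ and Galerkin operator $A_h$. Put
$$\mathbb X_h=V_h\times V_h,\qquad B(u,v)=(v,-A_hu),\qquad F_h=(0,Pf).$$
Throughout, $\gamma$ is a number such that
$$\|\nabla(I-\Pi)A^{-1}g\|_0\le\gamma\|g\|_0\quad\forall g\in L^2,\qquad \gamma\le T/64 .$$
For Lagrange elements on shape-regular meshes one can take $\gamma=Ch$ on convex polytopes. On Lipschitz polygons and polyhedra one can take $\gamma=Ch^s$ for some $s>1/2$ [13].

Let $0=t_0<\dots<t_N=T$, $I_n=[t_n,t_{n+1}]$, $\tau_n=|I_n|$ and $\tau=\max\tau_n$. Define
$$S=\sum_n\tau_n^3,\qquad \bar\tau=(S/T)^{1/2},\qquad \rho=\Big(\sum_n\tau_n^5\Big)^{1/5},\qquad \sigma=(T\gamma^2)^{1/3}.$$
The mean step $\bar\tau$ satisfies $T/N\le\bar\tau\le\tau$.

For a sequence $z^n$, or the nodal values of a function, write $\partial_nz=(z^{n+1}-z^n)/\tau_n$ and $\bar z^n=(z^n+z^{n+1})/2$. Let $z_\tau$ be the piecewise affine interpolant. The scheme of [1] and its error are
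$$\partial_nU_h=B\bar U_h^n+\bar F_h^n,\quad U_h^n=(u_h^n,v_h^n),\qquad E=\max_{[0,T]}\|U-U_{h\tau}\|. \tag{1}$$

**The estimator.** Let $R(t)=\bar f^n-\partial_nv_h-A\bar u_h^n\in H^{-1}$ on $I_n$. Let $\hat U_h^n$ be the two-stage Gauss–Legendre approximation, on the same time grid, of the semidiscrete problem
$$Y'=BY+F_h,\qquad Y(0)=U_h^0. \tag{2}$$
Set $\eta=\eta_0+\eta_R+\eta_P+\eta_I+\eta_G$, where
$$
\begin{aligned}
\eta_0&=\|U(0)-U_h^0\|,\\
\eta_R&=\max_{0\le t\le T-\gamma}\Big\|\frac1\gamma\int_t^{t+\gamma}R\Big\|_{H^{-1}},\\
\eta_P&=\sigma^3\big\|(I-\sigma B)^{-3}\big(B^3U_h^0+B^2F_h(0)+BF_h'(0)+F_h''(0)\big)\big\|,\\
\eta_I&=\max_n\tau_n^2\big\|(I+\tfrac14\tau_n^2A_h)^{-1}\big(B^2U_h^n+BF_h(t_n)+\partial_nF_h\big)\big\|,\\
\eta_G&=\max_n\|U_h^n-\hat U_h^n\|.
\end{aligned}
$$

By convexity, the maximum in $\eta_R$ is attained when $t$ or $t+\gamma$ is a node. If all $\tau_n\ge\gamma$, then $\eta_R=\max_t\|R(t)\|_{H^{-1}}$. Each average of $R$ is the Galerkin residual of a Poisson problem. Its norm can therefore be replaced by any reliable and efficient elliptic estimator, with that estimator's usual constants and oscillation [12]. The term $\eta_P$ costs three linear solves in total. The terms $\eta_I$ and $\eta_G$ cost a fixed number of solves per step.

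The data oscillation is
$$\mathrm{osc}=\gamma\tau\max_t\|f'\|_0+(\sigma^3+\rho^3)\Phi,\qquad \Phi=\|f''(0)\|_0+\int_0^T\|f'''\|_0 .$$
We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ if also $b\lesssim a$. All constants are absolute, except where the assumptions of part (d) are used.

**Theorem.** *For any $V_h$ as above, any time grid and any $U_h^0\in\mathbb X_h$, the following hold.*

**(a)** $E\lesssim\eta+\mathrm{osc}$.

**(b)** *If $U\in C^3([0,T];\mathbb X)$, then $\eta\lesssim E+\mathrm{osc}+T\gamma^2\|U'''(0)\|$.*

**(c)** *If $\bar\tau\ge6\gamma$, then $\eta\lesssim E+\mathrm{osc}$ for every $U(0)\in\mathbb X$.*

**(d)** *Let $\Omega$ be a convex polytope with $\operatorname{diam}\Omega\le T$. Let $V_h$ consist of linear elements on a shape-regular quasi-uniform mesh, and let $\gamma=C_\gamma h$. If $h\le c_0T$ and $\bar\tau\le c_0h$, then $\eta\le C(E+\mathrm{osc})$ for every $U(0)\in\mathbb X$. Here $c_0>0$ and $C$ depend only on $d$, $C_\gamma$ and the mesh constants.*

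**Remarks.**

1. If $f$ is independent of time, then $\mathrm{osc}=0$, and (a) and (c) give $E\simeq\eta$.

2. For fixed data, all remainders are $O(\gamma^2+\gamma\tau+\tau^{12/5})$. On every Lipschitz polygon or polyhedron this is $o(h+\tau^2)$, so it is of higher order than the method of [1]. Part (b) needs neither quasi-uniformity, constant steps nor special discrete initial data.

3. For the balanced choice $\bar\tau\sim h^{1/2}$, the hypothesis of (c) holds on all these domains once $h$ is small.

4. For merely continuous $f$, apply the theorem to any $g\in W^{3,1}(0,T;L^2)$ with $g(t_n)=f(t_n)$. The scheme is unchanged, and $E$ changes by at most $\int_0^T\|f-g\|_0$.

5. The bounds are global, and $V_h$ is fixed in time as in [1]. Local efficiency is not claimed.

## 3. Preliminaries

The operator $\mathcal A(u,v)=(v,-Au)$ is skew-adjoint on $\mathbb X$. Hence $Z'=\mathcal AZ+H$ implies $\|Z(t)\|\le\|Z(0)\|+\int_0^t\|H\|$. The same holds for $B$ on $\mathbb X_h$.

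Let $G=\mathcal A^{-1}$, so that $G(u,v)=(-A^{-1}v,u)$. Let $Q=(\Pi,P)$ be the orthogonal projection onto $\mathbb X_h$, and put $D=(I-Q)G$. Duality gives $\|(I-P)u\|_0\le\|(I-\Pi)u\|_0\le\gamma\|\nabla u\|_0$. Together with $\Pi A^{-1}=A_h^{-1}P$, this yields
$$G=B^{-1}+D\ \text{ on }\mathbb X_h,\qquad QGF=B^{-1}F_h,\qquad \|D\|=\|G(I-Q)\|\le\gamma. \tag{3}$$

For finite-energy solutions the wave equation reads $U=(GU)'-GF$. With $e=U-U_{h\tau}$ and $\zeta=(I-Q)U=(I-Q)e$, we get
$$\zeta=(DU)'-DF,\qquad\|\zeta\|\le E. \tag{4}$$

The eigenvalues of $B$ are $i\lambda$ with $\lambda$ real and nonzero, and $|B|=A_h^{1/2}$ on each component. Functions of $B$ are estimated through their scalar symbols. For $s>0$ define the filter
$$m_s=s^3|B|^3(I+s^6|B|^6)^{-1/2}\simeq\min(1,s^3|B|^3).$$
It satisfies
$$m_s\le(s|B|)^k\quad(0\le k\le3),\qquad m_s\le m_{s'}\le(s'/s)^3m_s\quad(s\le s'). \tag{5}$$
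Let $\chi$ be the spectral projection onto $\tau|\lambda|\le1$, so that $I-\chi\lesssim m_\tau$. Put
$$\varsigma=S^{1/3},\qquad\theta=\gamma/\sigma=(\gamma/T)^{1/3}.$$
Then $\tau\le\rho\le\varsigma$ and $\theta\le1/4$.

For the solution $Y$ of (2), set
$$Y_*=-B^{-1}F_h-B^{-2}F_h'-B^{-3}F_h'',\qquad X=Y-Y_*,\qquad x=X(0).$$
Differentiation gives
$$X'=BX+B^{-3}F_h''',\qquad Y'''=B^3X. \tag{6}$$
Write $m=m_\sigma$ and $M=\|mx\|$. Since $\eta_P=\sigma^3\|(I-\sigma B)^{-3}B^3x\|$, we have
$$\eta_P\le M\le2\eta_P.$$
Below, $O(a)$ also denotes a vector of norm $\lesssim a$. Note that $\max_t\|f''\|_0\le\Phi$.

## 4. The time error

Write $U_1^n=U_h^n$, $U_2^n=\hat U_h^n$ and $U_\infty^n=Y(t_n)$. The corresponding stability functions are
$$r_1(z)=\frac{1+z/2}{1-z/2},\qquad r_2(z)=\frac{1+z/2+z^2/12}{1-z/2+z^2/12},\qquad r_\infty(z)=e^z .$$
The propagators $P_j^{n,k}=\prod_{l=k}^{n-1}r_j(\tau_lB)$ are unitary. For real $z$ we have $|r_1(iz)-e^{iz}|\lesssim\min(1,|z|^3)$ and $|r_2(iz)-e^{iz}|\lesssim\min(1,|z|^5)$. Telescoping gives
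$$|P_1^{n,k}-P_j^{n,k}|\lesssim m_\varsigma\quad(j=2,\infty),\qquad|P_2^{n,k}-P_\infty^{n,k}|\lesssim\min(1,\rho^5|B|^5)\lesssim m_\rho. \tag{7}$$
Define
$$x^n=P_1^{n,0}x,\qquad y^n=U_h^n+B^{-1}F_h(t_n)+B^{-2}\partial_nF_h .$$

**Lemma 1.** *There are vectors $a_k$, independent of $j$, with $\sum_k\|a_k\|\le\Phi$ and*
$$U_j^n-Y_*(t_n)=P_j^{n,0}x+\sum_{k<n}P_j^{n,k+1}B^{-3}a_k+O(\tau^3\Phi). \tag{8}$$
*Moreover,*
$$\|m_\tau(y^n-x^n)\|\lesssim\tau^3\Phi. \tag{9}$$

*Proof.* Applied to $Z'=BZ+H$, each of the three methods maps $Z^n$ to $r_j(\tau_nB)Z^n+O(\tau_n\max_{I_n}\|H\|)$. For $j=1,2$, this holds because the values of $\tau_nH$ are multiplied by rational functions of $\tau_nB$ that are bounded on the imaginary axis. Each method is also exact on solutions that are quadratic in time.

On $I_n$, split $F_h$ into its quadratic Taylor polynomial at $t_n$ and a remainder. For the polynomial part, the associated $Y_*$ is a quadratic solution, so $U_j^n-Y_*(t_n)$ is multiplied by $r_j(\tau_nB)$.

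For the remainder, take initial value zero. The associated $Y_*$ vanishes at $t_n$. By (6), the exact flow contributes $B^{-3}a_n$ to $U_\infty^{n+1}-Y_*(t_{n+1})$, where
$$a_n=\int_{I_n}e^{(t_{n+1}-t)B}F_h'''\,dt .$$
The remainder has norm at most $\tau_n^2\int_{I_n}\|f'''\|_0$. The other two methods therefore differ from the exact flow by $O(\tau_n^3\int_{I_n}\|f'''\|_0)$. Summation proves (8).

Finally,
$$y^n-\big(U_h^n-Y_*(t_n)\big)=B^{-2}\big(\partial_nF_h-F_h'(t_n)\big)-B^{-3}F_h''(t_n).$$
So (9) follows from (8) and (5). ∎

**Proposition 2.** *The time error $E_T=\max_t\|Y-U_{h\tau}\|$ satisfies*
$$E_T+\mathrm{osc}\simeq\eta_I+\eta_G+\mathrm{osc}.$$

*Proof.* Put $d_j=\max_n\|U_1^n-U_j^n\|$. Then $d_2=\eta_G$ and $d_\infty\le E_T$.

*Step 1: the error within a step.* Let $Y_n$ solve $Y_n'=BY_n+F_{h\tau}$ on $I_n$, with $Y_n(t_n)=U_h^n$. Then $\|Y-Y_n\|\le d_\infty+\tau^3\Phi$. The scheme reproduces the affine solution $-B^{-1}F_{h\tau}-B^{-2}\partial_nF_h$. Hence, for $0\le s\le1$,
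$$(U_{h\tau}-Y_n)(t_n+s\tau_n)=\big(1-s+s\,r_1(\tau_nB)-e^{s\tau_nB}\big)y^n .$$

With $z=\tau_n\lambda$, the symbol on the right is $O(\min(1,z^2))$. Its $L^2(0,1)$ norm in $s$ is at least the distance from $e^{isz}$ to the affine functions. This distance is continuous and positive for $z\neq0$, is asymptotic to a positive multiple of $z^2$ at $0$, and tends to $1$ at infinity. It is therefore $\gtrsim\min(1,z^2)$. Consequently
$$\max_n\max_{I_n}\|U_{h\tau}-Y_n\|\simeq\max_n\|\min(1,\tau_n^2|B|^2)y^n\|\simeq\eta_I .$$
Using also (9) on a longest step, we obtain
$$E_T+\mathrm{osc}\simeq d_\infty+\eta_I+\mathrm{osc},\qquad\|m_\tau x\|\lesssim\eta_I+\mathrm{osc}. \tag{10}$$

*Step 2: phase errors accumulate.* We claim that, for $j=2,\infty$ and all $\xi\in\mathbb X_h$,
$$\|m_\varsigma\chi\xi\|\lesssim\max_n\|(P_1^{n,0}-P_j^{n,0})\xi\|. \tag{11}$$
For $0<z\le1$, the arguments of $r_1(iz)$, $r_2(iz)$ and $r_\infty(iz)$ are
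$$2\arctan\frac z2,\qquad2\arctan\frac{z/2}{1-z^2/12},\qquad z .$$
Each of the last two exceeds the first by an amount that is $\simeq z^3$ and at most $1$.

Fix $0<\lambda\le1/\tau$; negative $\lambda$ are symmetric. The phase difference $\delta_n$ between $P_j^{n,0}$ and $P_1^{n,0}$ has increments $g_n\simeq\tau_n^3\lambda^3$, with $g_n\le1$. Thus
$$\sum_n\frac{\tau_n^3}{S}|e^{i\delta_{n+1}}-1|^2\simeq\frac1{\delta_N}\sum_ng_n(1-\cos\delta_{n+1}).$$
The last sum is a Riemann sum for $\int_0^{\delta_N}(1-\cos s)\,ds$. If $\delta_N\le\pi$, monotonicity bounds it below by $\delta_N-\sin\delta_N\gtrsim\delta_N^3$. If $\delta_N>\pi$, it is at least
$$\delta_N-1-\tfrac12\sum_ng_n^2\ge\delta_N/2-1\gtrsim\delta_N .$$
Since $\delta_N\simeq S\lambda^3$, the weighted mean is $\gtrsim\min(1,S\lambda^3)^2$. The weights $\tau_n^3/S$ do not depend on $\lambda$, so summing over eigenvectors proves (11).

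*Step 3: comparison.* Let $\mu=m_\rho m_\varsigma^{-1}\le I$. By (5), (7) and (8),
$$\mu(U_1^n-U_j^n)=(P_1^{n,0}-P_j^{n,0})\mu x+O(\rho^3\Phi).$$
Apply (11) to $\xi=\mu x$, and bound $(I-\chi)x$ by (10). For both $j=2$ and $j=\infty$ this gives
$$\|m_\rho x\|\lesssim d_j+\eta_I+\mathrm{osc}.$$
By (7) and (8) again,
$$|d_2-d_\infty|\le\max_n\|U_2^n-U_\infty^n\|\lesssim\|m_\rho x\|+\rho^3\Phi\lesssim\min(d_2,d_\infty)+\eta_I+\mathrm{osc}.$$
Together with (10), this proves the proposition. ∎

## 5. The space error and the proofs of (a) and (b)

We remove the high-frequency free wave from $Y$ and define
$$\tilde Y=Y-e^{tB}m^2x,\qquad w=U-\tilde Y,\qquad\varepsilon=D(\tilde Y'-F).$$
Then $\tilde Y'=B\tilde Y+F_h$. Put
$$M_1=\sigma^3\|B^3(I-m^2)x\|,\qquad M_2=\|m^2x\|,\qquad\beta=M_1+2\sigma^3\Phi .$$
Comparing symbols gives $M_1^2+M_2^2=M^2$. From (6) and (3),
$$\|\tilde Y'''-e^{tB}B^3(I-m^2)x\|\le\Phi,\qquad\sigma^3\|\tilde Y'''\|\le\beta,\qquad T\gamma\|\varepsilon''\|\le\beta. \tag{12}$$
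From (4),
$$\zeta-\varepsilon=(Dw)'. \tag{13}$$
Finally, let
$$W=\max_t\|w\|,\qquad\alpha=\max_t\big(\|\varepsilon\|+\gamma\|\varepsilon'\|\big),\qquad\Xi=E+\mathrm{osc}+\theta M .$$

**Lemma 3.** *We have*

1. $\eta_R\le3E+\mathrm{osc}$;
2. $W\lesssim\eta_0+\eta_R+M+E_T+\mathrm{osc}$;
3. $\alpha\lesssim\Xi$ *and* $W\le M_1+M_2+C\,\Xi$.

*Proof.* By (3), $\tilde Y+\varepsilon=G(\tilde Y'-F)$. So the reconstruction
$$Z=\tilde Y+\varepsilon+G\varepsilon'=G(\tilde Y'-F+\varepsilon')$$
satisfies $Z'=\mathcal AZ+F+G\varepsilon''$. Since $Q\varepsilon=0$, we have $\|Z-\tilde Y\|\le\alpha$ and $\int_0^T\|G\varepsilon''\|\le\beta$. The energy inequality gives
$$W\le\eta_0+M_2+2\alpha+\beta. \tag{14}$$

For $\gamma\le\ell\le T/2$, let $a(\ell)$ be the largest norm of an average of $\varepsilon$ over an interval of length $\ell$. Then
$$\alpha\le4a(\ell)+\frac{3\ell^2}{T\gamma}\beta. \tag{15}$$
To see this, place a given time in a subinterval of $[0,T]$ of length $2\ell$. Let $p$ be the affine Taylor polynomial of $\varepsilon$ at its midpoint $c$, and let $K=\max\|\varepsilon''\|$. Averaging over the two halves gives $\|p(c\pm\ell/2)\|\le a(\ell)+\ell^2K/6$. On the subinterval, each of $\|p\|$ and $\ell\|p'\|$ is at most twice this bound. Also $\|\varepsilon-p\|+\ell\|\varepsilon'-p'\|\le\frac32\ell^2K$. Now (15) follows from (12).

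The scheme gives $D(\partial_nU_h-\bar F^n)=(A^{-1}R,0)$ on $I_n$. Put $r=D(U_{h\tau}'-F)$. The largest norm of an average of $r$ over an interval of length $\gamma$ thus differs from $\eta_R$ by at most $\gamma\tau\max\|f'\|_0$. Averaging $\zeta-r=(De)'$ proves assertion 1. Averaging $\varepsilon-r=(D(\tilde Y-U_{h\tau}))'$ gives
$$a(\gamma)\le\eta_R+\mathrm{osc}+2(E_T+M).$$
With (14) and (15), this proves assertion 2.

Averaging (13) gives $a(\ell)\le E+2\gamma W/\ell$. First take $\ell=32\gamma$. In (14) and (15), the term $W/2$ can be absorbed, and we obtain $W\lesssim E+M+\mathrm{osc}$. Next take $\ell=\sigma$, for which $\gamma/\ell=\ell^2/(T\gamma)=\theta$. Then
$$\alpha\le4E+8\theta W+3\theta\beta\lesssim\Xi .$$
Inserting this into (14) completes assertion 3. ∎

**Proof of (a).** We have $E\le W+M_2+E_T$. Apply Lemma 3(2), Proposition 2 and $M\le2\eta_P$. ∎

Conversely, $E_T\le E+W+M_2\lesssim E+M+\mathrm{osc}$ by Lemma 3(3). Proposition 2 and Lemma 3(1) then give, with no further hypothesis,
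$$\eta\lesssim E+M+\mathrm{osc}. \tag{16}$$
To prove (b), (c) and (d), it remains to bound $M$.

**Proof of (b).** By (3), for $j=0,1,2$,
$$QU^{(j)}=B^{-1}\big(QU^{(j+1)}-F_h^{(j)}\big)+QG\zeta^{(j+1)}.$$
Iterating at $t=0$ gives
$$x=U_h^0-QU(0)+B^{-3}QU'''(0)+\sum_{j=1}^3B^{1-j}QG\zeta^{(j)}(0).$$
By (3) and (5),
$$M\le\eta_0+\sigma^3\|U'''(0)\|+\gamma\sum_{j=1}^3\sigma^{j-1}\|\zeta^{(j)}(0)\|.$$
Let $L=\|U'''(0)\|+2\Phi$. The energy inequality for $U'''$ gives $\|\zeta'''\|\le L$ and, with (4), $\|\zeta''\|\le\gamma L$. Taylor's formula on $[0,\gamma]$ gives $\gamma\|\zeta'(0)\|\le2E+\gamma^3L$. Since $\gamma\le\sigma$, we get $M\lesssim E+\sigma^3L$. Now use (16). ∎

## 6. The dispersion identity and the proofs of (c) and (d)

Put $J_n=(I-\frac12\tau_nB)^{-1}$ and let $t_{n+1/2}$ be the midpoint of $I_n$. The scheme gives $\partial_nU_h+B^{-1}\partial_nF_h=J_nBy^n$. By (1) and (3), the projected residual on $I_n$ is therefore
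$$
\begin{aligned}
\mathcal R:=Q\big((Ge)'-e\big)&=U_{h\tau}-B^{-1}(U_{h\tau}'-F_h)\\
&=(t-t_{n+1/2})J_nBy^n+B^{-1}(F_h-F_{h\tau}).
\end{aligned}\tag{17}
$$
Let $\Lambda=\gamma\min(\tau^{-1},\|B\|)$. In case (c), $\Lambda\le1/6$. In case (d), $\Lambda$ is bounded by the inverse inequality. In the rest of this section we assume $\Lambda\lesssim1$.

**Lemma 4.** *We have*
$$\|m_\tau x\|\lesssim(1+\gamma/\tau)E+\mathrm{osc},\qquad\|(I-\chi)x\|\lesssim E+\mathrm{osc}.$$

*Proof.* Integrate (17) over the right half of a longest step, and apply $\tau^{-1}\min(1,\tau|B|)$. Since $QG=B^{-1}Q+QG(I-Q)$, we obtain
$$\|\min(1,\tau|B|)\,\tau J_nBy^n\|\lesssim(1+\gamma/\tau)E+\tau^3\Phi .$$
The left side is $\gtrsim\|m_\tau y^n\|$, so (9) gives the first bound. If $\chi\neq I$, then $\gamma/\tau=\Lambda$, which gives the second. ∎

We now build a test function that follows the numerical wave. Let
$$\psi^n=|B|^{-2}m^2\chi x^n,\qquad\Psi(t)=\psi^0+\int_0^tB\psi_\tau,\qquad q=\Psi-\psi_\tau .$$
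Since $\partial_n\psi=B\bar\psi^n$, we have $\Psi(t_n)=\psi^n$ and
$$q=-\tfrac12(t-t_n)(t_{n+1}-t)B^2\bar\psi^n\quad\text{on }I_n.$$
The numbers $p_k=\|B^k\psi^n\|$ do not depend on $n$. By (5) and the definition of $\chi$,
$$
\begin{gathered}
p_k\le\sigma^{2-k}M\quad(-1\le k\le2),\qquad\gamma p_3\le\Lambda M,\\
\int_0^T\|B^kq\|\le\frac S{12}\,p_{k+2},\qquad\|B^{-1}\Psi\|\le p_{-1}+\frac{\tau^2}8p_1\le\frac98\sigma^3M .
\end{gathered}\tag{18}
$$
Define the temporal and spatial dispersion terms by
$$K_t=\sum_n\frac{\tau_n^3}{12}\|J_nm\chi x\|^2,\qquad K_x=\int_0^T\Big(\langle\varepsilon'',DB^{-1}\Psi\rangle+\langle Dw,Dm^2\chi x_\tau\rangle\Big).$$
On the range of $\chi$ we have $\frac45\le|J_n|^2\le1$. With Lemma 4, this gives
$$\frac S{15}\|m\chi x\|^2\le K_t\le\frac S{12}M^2,\qquad\|m\chi x\|^2\ge M^2-CM\Xi. \tag{19}$$

**Proposition 5.** $\;|K_t-K_x|\lesssim(S+\sigma^3)M\,\Xi$.

*Proof.* We compute $\mathcal I=\int_0^T\langle\mathcal R,\Psi\rangle$ in two ways.

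*From the scheme.* On $I_n$, the odd part of $\Psi$ about the midpoint is $(t-t_{n+1/2})J_nB\psi^n$. By (17),
$$\mathcal I=\sum_n\frac{\tau_n^3}{12}\langle J_nm\chi y^n,J_nm\chi x^n\rangle-\int_0^T\langle F_h-F_{h\tau},B^{-1}\Psi\rangle .$$
Since $m\chi\lesssim(\sigma/\tau)^3m_\tau$, (9) gives $\|m\chi(y^n-x^n)\|\lesssim\sigma^3\Phi$. Also $\int_0^T\|F_h-F_{h\tau}\|\le S\Phi$. With (18),
$$|\mathcal I-K_t|\lesssim S\sigma^3\Phi M\le SM\,\mathrm{osc}.$$

*From the error.* We have $G^*=-G$ and $G\Psi'-\Psi=D\Psi'-q$. Integration by parts gives
$$\mathcal I=-\big[\langle e,G\Psi\rangle\big]_0^T-\int_0^T\langle e,q\rangle+\int_0^T\langle\zeta,D\Psi'\rangle .$$
By (13) and $\Psi'=B\Psi-Bq$,
$$\langle\zeta,D\Psi'\rangle=\langle\varepsilon,D\Psi'\rangle+\langle(Dw)',DB\Psi\rangle-\langle\zeta-\varepsilon,DBq\rangle .$$
Integrate the first term by parts twice, using $\Psi=(B^{-1}\Psi)'+q$. Integrate the second by parts once, using $B\Psi'=-m^2\chi x_\tau$. The result is the exact identity
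$$
\begin{aligned}
\mathcal I-K_x={}&\Big[\langle\varepsilon,D\Psi\rangle-\langle\varepsilon',DB^{-1}\Psi\rangle+\langle Dw,DB\Psi\rangle-\langle e,G\Psi\rangle\Big]_0^T\\
&-\int_0^T\Big(\langle e,q\rangle+\langle\varepsilon',Dq\rangle+\langle\zeta-\varepsilon,DBq\rangle\Big).
\end{aligned}
$$
By (3) and (18), the boundary terms are
$$\lesssim(E+\alpha)(p_{-1}+\gamma p_0)+\gamma^2Wp_1\lesssim\sigma^3M(E+\alpha+\theta^2W).$$
The integral is $\lesssim(E+\alpha)S(p_2+\gamma p_3)\lesssim SM(E+\alpha)$. Lemma 3(3) gives $E+\alpha+\theta^2W\lesssim\Xi$, which finishes the proof. ∎

**Proof of (c).** The hypothesis says that $S\ge36\sigma^3$. By (12), (18) and Lemma 3(3),
$$|K_x|\le\sigma^3M\big(\tfrac98\beta+W\big)\le\sigma^3M\big(\tfrac{17}8M_1+M_2+C\Xi\big)\le\sigma^3M\,(2.35M+C\Xi).$$
The last step uses $M_1^2+M_2^2=M^2$ and $(17/8)^2+1<2.35^2$. We may assume $M>0$. Combining this with (19) and Proposition 5, and dividing by $SM$, gives
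$$\Big(\frac1{15}-\frac{2.35}{36}\Big)M\le C(E+\mathrm{osc}+\theta M).$$
The coefficient on the left is positive. So there is an absolute $\theta_0\in(0,1)$ such that $M\lesssim E+\mathrm{osc}$ whenever $\theta\le\theta_0$.

If $\theta>\theta_0$, then $\sigma=\gamma/\theta\le\tau/\theta_0$. By (5) and Lemma 4, $M\le\theta_0^{-3}\|m_\tau x\|\lesssim E+\mathrm{osc}$. In both cases (16) completes the proof. ∎

**Proof of (d).** Constants may now depend on $d$, $C_\gamma$ and the mesh constants. Put $\kappa=S/\sigma^3=(\bar\tau/\gamma)^2$. We may assume $\kappa\le1$, and we have $(\tau/\sigma)^3\le\kappa$. We show that $K_x$ now dominates $K_t$. Let
$$z_1=\sigma^3B^3(I-m^2)\chi x_\tau,\qquad z_2=m^2\chi x_\tau .$$
Both interpolate solutions of (1) with zero source, and $\|z_1(0)\|^2+\|z_2(0)\|^2=\|m\chi x\|^2$.

*Step 1: coercivity.* Let $v\in V_h$ and $\varphi=\sum_Kb_Kv$, where $b_K$ is the product of the barycentric coordinates of the element $K$. Functions in $V_h$ are elementwise affine, so $(\nabla\Pi A^{-1}v,\nabla\varphi)=0$. Hence
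$$\|v\|_0^2\lesssim(v,\varphi)=(\nabla(I-\Pi)A^{-1}v,\nabla\varphi)\lesssim h^{-1}\|\nabla(I-\Pi)A^{-1}v\|_0\|v\|_0 .$$
Thus $\|D(u,v)\|\gtrsim\gamma\|v\|_0$ on $\mathbb X_h$.

Let $z^n=(u^n,v^n)$ solve (1) with zero source and lie in the range of $\chi$. Then
$$\sum_n\tau_n\big(\|\bar v^n\|_0^2-\|\nabla\bar u^n\|_0^2\big)=(u^N,v^N)_{L^2}-(u^0,v^0)_{L^2}.$$
The Poincaré constant is at most $\operatorname{diam}\Omega/\pi\le T/\pi$, so the right side has modulus at most $T\|z^0\|^2/\pi$. Also $\|\bar z^n\|^2=\|J_nz^n\|^2\ge\frac45\|z^0\|^2$. Therefore
$$\int_0^T\|v_\tau\|_0^2\ge\sum_n\tau_n\|\bar v^n\|_0^2\ge\frac T5\|z^0\|^2 .$$
Applying this to $z_1$ and $z_2$ yields
$$\int_0^T\big(\|Dz_1\|^2+\|Dz_2\|^2\big)\ge c\,\sigma^3\|m\chi x\|^2. \tag{20}$$

*Step 2: the first term of $K_x$.* Since $B^{-1}\psi_\tau=\sigma^3z_1$,
$$\|\sigma^{-3}B^{-1}\Psi-z_1\|\le\sigma^{-3}\tau^2p_1\le\kappa^{2/3}M. \tag{21}$$
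With $s=\sigma|\lambda|$, the symbol of the map $x\mapsto e^{tB}x-x_\tau(t)$ has modulus
$$\lesssim S|\lambda|^3+\tau^2\lambda^2\le\kappa^{2/3}(s^3+s^2).$$
Moreover, $s^3(s^3+s^2)/(1+s^6)\lesssim\min(1,s^3)$. By (12) and Lemma 4,
$$\|\sigma^3\varepsilon''-Dz_1\|\lesssim\gamma(\kappa^{2/3}M+\Xi). \tag{22}$$

*Step 3: the second term of $K_x$.* The sequence $\tilde U^n=U_h^n-m^2x^n$ is the approximation of $\tilde Y$ by the scheme (1). The trapezoidal error bound, stability and (12) give
$$\|\tilde U^n-\tilde Y(t_n)\|\le S\max\|\tilde Y'''\|\le\kappa\beta .$$
Since $D\tilde Y''=\varepsilon'+DF'$ and $S\le T\gamma\min(\gamma,\tau)$,
$$\int_0^T\|D(\tilde Y_\tau-\tilde Y)\|\le S\big(\alpha/\gamma+\gamma\max\|f'\|_0\big)\le T\gamma(\alpha+\mathrm{osc}).$$
Now decompose
$$w-z_2=e+m^2(I-\chi)x_\tau+(\tilde U_\tau-\tilde Y_\tau)+(\tilde Y_\tau-\tilde Y).$$
With Lemmas 3 and 4, we obtain
$$\int_0^T\|Dw-Dz_2\|\lesssim T\gamma(\kappa M+\Xi). \tag{23}$$

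*Step 4: conclusion.* By (19)–(23),
$$K_x\ge\sigma^3M\big(cM-C\kappa^{2/3}M-C\Xi\big),\qquad K_t\le\kappa\sigma^3M^2 .$$
Proposition 5 gives $cM\le C(\kappa^{2/3}+\theta)M+C(E+\mathrm{osc})$. For small $c_0$, the first term on the right is absorbed. Apply (16). ∎

## 7. Consequences and sharpness

**Corollary 6.** *If $f=0$ and $\bar\tau\ge6\gamma$, then the Gauss run is unnecessary:*
$$E\simeq\eta_0+\eta_R+\big\|\min\big(1,\ \tau^2A_h+SA_h^{3/2}\big)U_h^0\big\|.$$

*Proof.* Here $x=U_h^0$, $\mathrm{osc}=0$ and $\eta_I\simeq\|\min(1,\tau^2A_h)x\|$. By (7), (10) and (11), $\eta_G\lesssim\|m_\varsigma x\|\lesssim\eta_G+\eta_I$. Also $\eta_P\le\|m_\varsigma x\|$, since $\sigma\le\varsigma$. Apply (a) and (c). ∎

**Corollary 7.** *Assume the hypotheses of (d), except the one on $\bar\tau$. Let $E_S=\max_t\|U-Y\|$ be the space error. Then, for every time grid,*
$$\eta+\mathrm{osc}\simeq E_S+E_T+\mathrm{osc}.$$

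*Proof.* By (a) and Proposition 2, $E_S+E_T\le E+2E_T\lesssim\eta+\mathrm{osc}$. Conversely, $M$ does not depend on the time grid. Applying (d) to grids with $\tau\to0$ gives $M\lesssim E_S+\sigma^3\Phi$. Now use (16) and $E\le E_S+E_T$. ∎

**The estimator of [1] does not satisfy (c).** Take $f=0$ and $N$ equal steps. Let $U(0)=U_h^0=(\varphi_h,0)$, where $A_h\varphi_h=\lambda^2\varphi_h$, $\|\nabla\varphi_h\|_0=1$ and $\tau\lambda\ge1$. For any $N$, this is compatible with $\tau\ge6\gamma$ on a fine enough mesh. Energy conservation gives $E\le2$. The time estimator of [1] is at least
$$\sum_{n=1}^{N-1}\frac{5\tau}{24}\big\|B(U_h^{n+1}-2U_h^n+U_h^{n-1})\big\|=\frac{5(N-1)}{24}\,\frac{(\tau\lambda)^3}{1+(\tau\lambda)^2/4}\ge\frac{N-1}6 .$$
Its ratio to the error is therefore unbounded.

**The gap between (c) and (d) cannot be closed.** We use the classical fact that spatial and temporal dispersion have opposite signs for this scheme. Take $\Omega=(0,1)$, $T=1$, $f=0$, linear elements on a uniform mesh, and $\gamma=h$. Choose $\omega\in\pi\mathbb N$ with $\omega^3h^2\to1$ as $h\to0$. Let
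$$u(\xi,t)=\omega^{-1}\sin(\omega\xi)\cos(\omega t),$$
and interpolate the initial data at the nodes. The interpolant $\varphi_h$ of $\sin(\omega\xi)$ is an eigenfunction of $A_h$ with eigenvalue
$$\lambda^2=\frac6{h^2}\,\frac{1-\cos\omega h}{2+\cos\omega h}.$$
For constant steps $\tau\le h$, the discrete solution is $U_h^n=\omega^{-1}(\cos\nu t_n,\,-\lambda\sin\nu t_n)\varphi_h$, where
$$\nu=\frac2\tau\arctan\frac{\tau\lambda}2=\omega+\frac{\omega^3(h^2-2\tau^2)}{24}+O(\omega^5h^4).$$

With $N=\lceil\sqrt2/h\rceil$ steps, $\nu-\omega=O(h^{2/3})$. Hence $E=O(\omega h)=O(h^{1/3})$, whereas $\eta_P\simeq1$. With $2N$ steps, $\nu-\omega\to1/32$, and $E$ stays bounded away from zero.

Halving the time step thus multiplies the true error by an unbounded factor. In the range $\bar\tau\simeq h$, no estimator that grows by at most a bounded factor under halving of the time step can be uniformly equivalent to $E$. Part (b) and Corollary 7 remain valid in this range.
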